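# The Gravitational Energy of Non-Spherical Cosmological Regions in Teleparallel Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regularized energy of teleparallel gravity for regions bounded by non-spherical surfaces of positive Gauss and mean curvature. In the Schwarzschild–de Sitter space-time and in the closed and open Robertson–Walker universes, the known energy of a symmetry sphere is shown to be the strict minimum at fixed enclosed volume. For strictly convex Robertson–Walker regions we obtain an exact formula, which shows that the energy has the sign of the spatial curvature whatever the shape. The formula becomes a sharp upper bound for axially and reflection symmetric regions of inhomogeneous open universes. Without any symmetry we obtain a lower bound for closed universes and a lapse-weighted negative energy theorem for open ones.

## 1. Introduction

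A cosmological model has no asymptotically flat region, so its energy must be assigned to finite volumes. Ulhoa, da Rocha Neto and Maluf [1] did this with the regularized energy of the teleparallel equivalent of general relativity (TEGR). For a symmetry sphere of area $4\pi r^2$ their two results read

$$E=r\left(1-\sqrt{1-\frac{2m}{r}-\kappa r^2}\right).\tag{1}$$

Here $\kappa=\Lambda/3$ for the Schwarzschild–de Sitter space-time, while $m=0$ and $\kappa=k'/a^2(t)$ for the Robertson–Walker (RW) universe. The RW energy, found earlier by Chen, Liu and Nester [2], has the sign of $k'$. Related calculations cover Bianchi models in homogeneous frames [3] and perturbed RW models [4]. It is natural to ask what remains of (1) when the region, or the universe itself, is far from spherical.

For a general surface the energy of Ref. [1] leads to that of Brown and York [5]. Shi and Tam [6] proved that the latter is non-negative on slices of non-negative scalar curvature. Quantitative lower bounds were given in Refs. [7, 8], and a variant with an expanding de Sitter reference was studied in Ref. [9]. The result closest to ours is due to Mantoulidis, Miao and Tam [10], who used symmetrization to compare Schwarzschild surfaces with spheres enclosing the same volume, in the vacuum case $\Lambda=0$. On negatively curved slices, the lower bounds for the total mean curvature in Ref. [11] involve area and volume. They do not compare it with the flat reference term, and so do not fix the sign of the energy in general.

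Our purpose is to extend both the value (1) and its sign to non-spherical regions, with no smallness assumption. The main results are the minimum principles (11) and (12), the exact formula (14), and its inhomogeneous counterpart (20).

In section 2 we write the regularized energy for a general surface and state the geometric theorems that we use. In section 3 we describe a procedure for estimating it, and treat in turn the Schwarzschild–de Sitter space-time, the RW universe and inhomogeneous universes. Section 4 contains our conclusions.

Notation: $G=c=1$, and tetrad indices are $a=(0),(i)$, with signature $(-,+,+,+)$. A spatial slice has metric $g$ and scalar curvature $\mathcal R$. A region $\Omega$ of volume $V$ is enclosed by a smooth, closed, connected surface $S$. This surface has outward normal $\nu$, induced metric $\gamma$, Gauss curvature $K$, second fundamental form $h$ and mean curvature $H=\operatorname{tr}h$. We call $S$ *admissible* if $K>0$ and $H>0$. The complete simply connected three-space of constant curvature $s$ is $\mathbb M_s$.

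## 2. The regularized energy of a non-spherical surface

In the TEGR the energy of matter and gravitation inside $S$ is [1]

$$P^{(0)}=\frac1{4\pi}\oint_S dS_j\,e\,\Sigma^{(0)0j},\qquad \Sigma^{abc}=\tfrac14(T^{abc}+T^{bac}-T^{cab})+\tfrac12(\eta^{ac}T^b-\eta^{ab}T^c),$$

where $T^a{}_{\mu\nu}=\partial_\mu e^a{}_\nu-\partial_\nu e^a{}_\mu$, $T^a=T^b{}_b{}^a$ and $e=\det(e^a{}_\mu)$.

In the diagonal tetrads of Ref. [1], $e_{(0)}$ is normal to the slice and $e_{(1)}=\nu$ on $S$. We impose the same two conditions for a general surface. By the first, the lapse cancels and [12]

$$e\,\Sigma^{(0)0j}=\tfrac12\sqrt g\;e_{(i)}{}^j\,T^{(l)}{}_{(l)}{}^{(i)}.$$

By the second,

$$T^{(l)}{}_{(l)(1)}=-\sum_l\langle[e_{(l)},e_{(1)}],e_{(l)}\rangle=-\sum_l\langle\nabla_{e_{(l)}}e_{(1)},e_{(l)}\rangle=-H .$$

Thus $P^{(0)}=-\frac1{8\pi}\oint_S H\,dA$. The integrand does not depend on the two tangential vectors, which need only be chosen locally.

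The regularization subtracts the same quantity for a flat tetrad. In Ref. [1] the flat tetrad induces the same metric on $S$ as the physical one, and we take this property as the definition in general. It determines the subtraction because of the following theorem [13].

**(W)** *If a smooth metric on the two-sphere has $K>s$, it has a smooth isometric embedding in $\mathbb M_s$, unique up to congruence. The image bounds a strictly convex body, which lies in an open hemisphere if $s>0$.*

Let $H_0$ be the mean curvature of the embedding of $S$ in Euclidean space. Then

$$E\equiv P^{(0)}_{reg}=\frac1{8\pi}\oint_S(H_0-H)\,dA ,\tag{2}$$

which is the Brown–York expression and reduces to (1) on symmetry spheres. We shall also use the theorem of Shi and Tam [6].

**(ST)** *If a compact orientable three-manifold has $\mathcal R\ge0$ and admissible boundary, then $E\ge0$.*

## 3. The Procedure to Estimate the Gravitational Energy

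We begin with a conformal deformation used in Refs. [7, 10]. Suppose that $u>0$ solves

$$8\Delta u=\mathcal R u\ \text{ in }\Omega,\qquad u=1\ \text{ on }S.\tag{3}$$

The metric $u^4g$ is scalar flat, induces $\gamma$ on $S$, and gives $S$ the mean curvature $H+4\partial_\nu u$. If this is positive, (ST) and an integration by parts yield

$$E\ \ge\ \frac1{2\pi}\oint_S\partial_\nu u\,dA=J(u),\qquad J(u)\equiv\frac1{16\pi}\int\left(8|\nabla u|^2+\mathcal Ru^2\right)dV.\tag{4}$$

Next consider a spherically symmetric slice, $g=d\rho^2+r^2(\rho)(d\theta^2+\sin^2\theta\,d\phi^2)$. Its symmetry spheres have energy $\mathcal E=r(1-r')$, where the prime denotes $d/d\rho$. We write $\mathcal E(V)$ for this energy as a function of the enclosed volume. From $\mathcal R=2(1-r'^2-2rr'')/r^2$ we find

$$\mathcal E'=\frac{\mathcal Rr^2}{4}-\frac{\mathcal E^2}{2r^2}.\tag{5}$$

Consequently every radial function $u$ satisfies

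$$J(u)=\int\left[(\mathcal Eu^2)'+2\left(ru'-\frac{\mathcal Eu}{2r}\right)^2\right]d\rho\ \ge\ \mathcal E(V),\tag{6}$$

provided that $u=1$ at the outer end and $\mathcal Eu^2\to0$ at the inner end.

Equations (4) and (6) are joined by Pólya–Szegő symmetrization [14]. Suppose that $u<1$ inside $S$. Let $F_t=\{u<t\}$ have volume $v(t)$, and let $F^*_t$ be the symmetric region of the same volume. Let $u^*$ be the radial function with sublevel sets $F_t^*$. If the isoperimetric inequality $|\partial F_t|\ge|\partial F_t^*|$ holds, the coarea formula and the Schwarz inequality give

$$\int|\nabla u|^2dV\ge\int\frac{|\partial F_t|^2}{dv/dt}\,dt\ge\int\frac{|\partial F^*_t|^2}{dv/dt}\,dt=\int|\nabla u^*|^2dV.\tag{7}$$

When $\partial_\nu u\ne0$, the level sets converge smoothly to $S$ as $t\to1$. The inequality (7) is then strict whenever the isoperimetric inequality is strict for $S$. The case $u>1$ is identical, with superlevel sets.

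### 3.1. Regions of the Schwarzschild–de Sitter Space-Time

On a static slice $r'^2=1-2m/r-\kappa r^2$. Let $m>0$ and $0<27\kappa m^2<1$, so that there are two horizons $r_h<r_c$. Let $S$ be an admissible surface in $r_h<r<r_c$ that separates them, and let $V$ be the volume between $S$ and the black hole horizon.

We place that horizon at $\rho=0$ and attach an auxiliary cylinder by setting $r=r_h$ for $\rho<0$. Since $r'(0)=0$, the extended metric is of class $C^{1,1}$, and

$$\mathcal R=6\kappa\quad(\rho>0),\qquad \mathcal R=2/r_h^2>6\kappa\quad(\rho<0).\tag{8}$$

The last inequality holds because $r-2m-\kappa r^3$ has positive derivative at $r_h$. We include the cylinder in $\Omega$.

To solve (3), define an isotropic radius $x$ by $dx/x=d\rho/r$. Then $g=U^4\delta$, where $\delta$ is flat and $U=\sqrt{r/x}$. The region $\Omega$ becomes a bounded Euclidean domain $D$ with the origin removed. Let $w>0$ be the harmonic function on $D$ that equals $U$ on $S$. The function $u=w/U$ solves (3), and $u^4g=w^4\delta$ is smooth on all of $D$.

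Since $-8\Delta_\delta U=\mathcal RU^5>0$ and $U\to\infty$ at the origin, the maximum principle gives $u<1$ and $\partial_\nu u>0$. Hence (ST) applies to $(D,w^4\delta)$. Both $u$ and $|\nabla u|$ are $O(\sqrt x)$ along the cylinder, so its end contributes no boundary term and (4) holds.

We now need an isoperimetric inequality. Let $F\subset\{r<r_c\}$ contain the far end of the cylinder, and define its volume with a sign,

$$v(F)=\mathrm{Vol}(F\cap\{\rho>0\})-\mathrm{Vol}(\{\rho<0\}\setminus F).$$

We claim that $|\partial F|\ge|\partial F^*|$, where $F^*=\{\rho<\rho_*\}$ has the same signed volume.

Adding the whole cylinder to $F$ does not increase $|\partial F|$. Indeed, projection along the cylinder onto $\rho=0$ does not increase areas, and it covers the new part of the boundary by the old part. This step does not decrease $v(F)$, and $|\partial F^*|$ is non-decreasing in $v$. We may therefore assume that $F$ contains the cylinder.

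Following Bray's idea of an area-decreasing comparison map [15], we compare the static region with a hemisphere of radius $r_c$,

$$\bar g=\frac{dr^2}{1-r^2/r_c^2}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).$$

Its radial line element is $c(r)\,d\rho$. The factorization $r-2m-\kappa r^3=\kappa(r-r_h)(r_c-r)(r+r_h+r_c)$ gives

$$c^2(r)=\kappa r_c^2\left(1-\frac{r_h(r_h+r_c)}{r(r+r_c)}\right).\tag{9}$$

Thus $c$ is strictly increasing, and $c^2<\kappa r_c^2<1$. In particular $\bar g\le g$ and $d\bar V=c\,dV$.

Replace the cylinder, in both $F$ and $F^*$, by the cap $r\le r_h$ of the hemisphere. With $c_*=c(r(\rho_*))$ we have

$$\bar V(F\setminus F^*)\ge c_*\mathrm{Vol}(F\setminus F^*)=c_*\mathrm{Vol}(F^*\setminus F)\ge\bar V(F^*\setminus F).\tag{10}$$

Hence $\bar V(F)\ge\bar V(F^*)$, and both volumes are at most that of the hemisphere. The isoperimetric inequality of the three-sphere now gives

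$$|\partial F|_g\ge|\partial F|_{\bar g}\ge|\partial F^*|_{\bar g}=|\partial F^*|_g .$$

This proves the claim. The inequality is strict for $S$ unless $S$ is a symmetry sphere, because (10) is then strict.

We may now use (7) with signed volumes. The functions $u$ and $u^*$ are equimeasurable, so $\int u^2dV=\int u^{*2}dV$. Moreover

$$\mathrm{Vol}\{u\ge t,\ \rho<0\}\ge\max(0,-v(t))=\mathrm{Vol}\{u^*\ge t,\ \rho<0\}.$$

Together with (8), this gives $\int\mathcal Ru^2dV\ge\int\mathcal Ru^{*2}dV$. Thus $J(u)\ge J(u^*)$. Since $u^*\to0$ along the cylinder, (6) applies, and we arrive at

$$E\ \ge\ r_V\left(1-\sqrt{1-\frac{2m}{r_V}-\frac{\Lambda r_V^2}{3}}\right),\tag{11}$$

where $r_V$ is the radius of the symmetry sphere enclosing the volume $V$. *Every admissible surface that separates the two horizons satisfies (11), with equality only for symmetry spheres.*

### 3.2. Regions of the Homogeneous and Isotropic Universe

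A slice of constant cosmic time is $\mathbb M_\kappa$, with $\kappa=k'/a^2(t)$. Here $\mathcal R=6\kappa$ is constant and geodesic balls solve the isoperimetric problem, so $J(u)\ge J(u^*)$. It remains to check the hypotheses of (4).

If $\kappa>0$, problem (3) has a solution with $0<u<1$ and $\partial_\nu u>0$, which suffices.

If $\kappa<0$, rescale so that $\kappa=-1$. The equation becomes $\Delta u+\frac34u=0$. The first Dirichlet eigenvalue of a bounded hyperbolic domain exceeds $1$. Hence the solution exists, the comparison principle holds, $u>1$ and $\partial_\nu u<0$.

The Gauss equation $\det h=K+1$ gives $H>2$. By Laplacian comparison, the distance $d$ to $S$ then satisfies $\Delta d\le-2$ in $\Omega$, in the sense of distributions. Therefore

$$\Delta e^{d/2}=\left(\tfrac14+\tfrac12\Delta d\right)e^{d/2}\le-\tfrac34e^{d/2}.$$

It follows that $u\le e^{d/2}$ and $\partial_\nu u\ge-\frac12$. Thus $H+4\partial_\nu u\ge H-2>0$, as required.

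For both signs, (4), (6) and (7) give

$$E\ \ge\ \mathcal E(V).\tag{12}$$

*For $k'=\pm1$, geodesic balls are the only minimizers of the energy among regions of given volume with admissible boundary.*

We now compute the energy exactly, for admissible $S$ with $K>\kappa$. This condition is automatic if $\kappa\le0$, and means strict convexity if $\kappa>0$. The idea is to keep $\gamma$ fixed while the curvature of space is switched off. For $s$ between $0$ and $\kappa$, embed $(S,\gamma)$ in $\mathbb M_s$ by (W). Let $h_s$ be the second fundamental form, $M_s$ the integral of the mean curvature, and $V_s$ the volume of the convex body. Then $V_\kappa=V$ and $8\pi E=M_0-M_\kappa$.

Let us first check that this family is differentiable. The tensor $h=h_s$ obeys the Codazzi equation and $\det h=K-s$. With $\tau=H\gamma-h>0$, these imply

$$\Delta K=\tau^{ij}\nabla_i\nabla_jH+|\nabla H|^2-|\nabla h|^2+K(4\det h-H^2).$$

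At a maximum of $H$ we obtain Weyl's bound $H^2\le4(K-s)-\Delta K/K$. The principal curvatures are therefore bounded above and away from zero, uniformly in $s$. Nirenberg's estimates for uniformly elliptic equations in two variables [13] then bound all derivatives of $h_s$. By uniqueness, $h_s$ is continuous in $s$ in every $C^k$ norm.

The difference quotient $b=(h_{s'}-h_s)/(s'-s)$ satisfies

$$\nabla_ib_{jk}=\nabla_jb_{ik},\qquad \tfrac12(\tau_s+\tau_{s'})^{ij}b_{ij}=-1 .$$

This is an elliptic system with trivial kernel. To see this, regard $(\tau_s+\tau_{s'})^{ij}$ as an inverse metric, with isothermal coordinate $z$. A solution of the homogeneous system has the form $\mathrm{Re}(\psi\,dz^2)$, where $\psi_{\bar z}=\alpha_1\psi+\alpha_2\bar\psi$ with smooth coefficients. Unless $\psi\equiv0$, its zeros are isolated and of positive order [16]. That is impossible, since the bundle of quadratic differentials on the sphere has degree $-4$.

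The Schauder estimates now show that $b$ converges as $s'\to s$, to a limit that is continuous in $s$. Integrating the Gauss–Weingarten equations from a fixed initial frame gives a $C^1$ family of embeddings.

We may thus regard the convex bodies as a family of metrics $g_s$ on a fixed ball, all inducing $\gamma$ on the boundary. The variation of the Hilbert action with its boundary term is

$$\frac d{ds}\left(\int\mathcal R\,dV+2\oint H\,dA\right)=-\int G^{ij}\,\frac{dg_{ij}}{ds}\,dV.$$

Here $\mathcal R=6s$ and $G_{ij}=-s\,g_{ij}$, so the right side equals $2s\,dV_s/ds$. We obtain

$$\frac d{ds}\left(M_s+2sV_s\right)=-V_s ,\tag{13}$$

a version of the smooth Schläfli formula [17] in which the ambient curvature varies. Integration from $0$ to $\kappa$ yields

$$E=\frac{\kappa V}{4\pi}+\frac1{8\pi}\int_0^\kappa V_s\,ds .\tag{14}$$

*The energy of every strictly convex RW region with $K>0$ is given by (14), and has the sign of $k'$.*

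For $k'=0$ the energy vanishes for all these shapes.

For $k'=1$, write the area of $S$ as $4\pi r_A^2$. The Gauss–Bonnet theorem gives $\kappa r_A^2<1$. By the isoperimetric inequality in $\mathbb M_s$, each $V_s$ is at most the volume of the convex ball with this area. Applying (14) to $S$ and to the round sphere, and recalling (12), we find

$$\mathcal E(V)\ \le\ E\ \le\ r_A\left(1-\sqrt{1-\kappa r_A^2}\right).\tag{15}$$

Either equality holds only for balls. Thus balls minimize the energy at fixed volume and maximize it at fixed area.

The static slice of de Sitter space is a hemisphere with $\kappa=\Lambda/3$, so it is covered by this case. By (5),

$$8\pi\,\frac{d\mathcal E}{dV}=3\kappa-\kappa\tan^2\frac{\sqrt\kappa\,\rho}{2},$$

so $\mathcal E(V)$ is strictly concave and $\mathcal E(V)/V$ decreases. The hemisphere has $\mathcal E=\kappa^{-1/2}$ and $V=\pi^2\kappa^{-3/2}$. Every strictly convex region inside the horizon therefore satisfies

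$$\frac{\Lambda}{3\pi^2}\,V<E<\sqrt{\frac3\Lambda},\tag{16}$$

and balls approaching the horizon show that both constants are optimal. The mean vacuum density of Ref. [1] is half of $\Lambda/3\pi^2$, because there the horizon energy is divided by the volume of the whole three-sphere.

For $k'=-1$, eq. (5) gives $8\pi\,d\mathcal E/dV=3\kappa+\kappa\tanh^2(\sqrt{|\kappa|}\,\rho/2)>4\kappa$. Together with (12) and (14), this yields

$$\frac{\kappa V}{2\pi}<\mathcal E(V)\le E<\frac{\kappa V}{4\pi}<0 .\tag{17}$$

The mean energy density of an open universe is thus negative, and is fixed to within a factor of two for all admissible sizes and shapes. Large balls show that the constant on the left is optimal.

### 3.3. Regions of Inhomogeneous Universes

Consider first a closed orientable slice with $\mathrm{Ric}\ge2\kappa g$, where $\kappa>0$. Let $\beta$ be its volume divided by that of $\mathbb M_\kappa$. The Lévy–Gromov inequality [18] states that a set of volume $v$ has boundary area at least $\beta$ times that of the ball of volume $v/\beta$ in $\mathbb M_\kappa$.

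Since $\mathcal R\ge6\kappa$, eq. (4) holds for every admissible $S$. We rearrange $u$ onto $\mathbb M_\kappa$ with all volumes divided by $\beta$, as in Bérard and Meyer [14]. The calculation (7) gives $J(u)\ge\beta J(u^*)$, and hence

$$E\ \ge\ \beta\,\mathcal E(V/\beta),\tag{18}$$

where $\mathcal E$ refers to $\mathbb M_\kappa$. Equality holds for RW balls. *In particular $E\ge\kappa V/\pi^2$ for every region with admissible boundary that occupies at most half of such a universe.*

We turn to open universes. Let the slice be complete and simply connected, with sectional curvatures at most $\kappa\le0$. A surface with $K>0$ then has $\det h>0$ and bounds a convex body [19].

Suppose first that the slice and $S$ are invariant under the rotations about a geodesic axis and under the meridian reflections. Then $g=q+\varrho^2d\phi^2$, where $q$ is the metric of a totally geodesic half-plane. The curvature condition gives

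$$K_q\le\kappa,\qquad B\equiv\nabla^2\varrho+\kappa\varrho\,q\ \ge\ 0 .$$

Every point of the half-plane lies on a unit speed geodesic that leaves the axis orthogonally. Along it $\dot\varrho(0)=1$ and $\ddot\varrho\ge-\kappa\varrho\ge0$, so $\dot\varrho^2+\kappa\varrho^2$ is non-decreasing. Thus

$$\lambda\equiv|\nabla\varrho|\ \ge\ \sqrt{1-\kappa\varrho^2}.$$

Let $n=\nabla\varrho/\lambda$, complete it to an oriented orthonormal frame $(n,t)$, and put $\omega=\langle\nabla n,t\rangle$. Since $d\omega=-K_q\,dA_q$,

$$d(\varrho\,\omega)=\left[\nabla^2\varrho(t,t)-\varrho K_q\right]dA_q\ \ge\ -2\kappa\varrho\,dA_q .$$

Parametrize the meridian of $S$ by arc length $\ell$, with the positive orientation, and write its tangent as $\cos\vartheta\,n+\sin\vartheta\,t$. The principal curvatures of $S$ are $d\vartheta/d\ell+\omega(\partial_\ell)$ and $\lambda\sin\vartheta/\varrho$. Convexity gives $0<\vartheta<\pi$ away from the poles. The function $p=d\varrho/d\ell=\lambda\cos\vartheta$ depends only on $\gamma$.

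We integrate $\varrho\,d\vartheta$ by parts and apply Stokes' theorem to the meridian section $Q$ of $\Omega$. Since $\varrho=0$ on the axis,

$$\frac1{2\pi}\oint_SH\,dA=\int f(\lambda,p)\,d\ell+\int_Qd(\varrho\,\omega),\qquad f(\lambda,p)=\sqrt{\lambda^2-p^2}-p\arccos\frac p\lambda .$$

Now $\partial f/\partial\lambda=\sqrt{\lambda^2-p^2}/\lambda\ge0$ and $V=2\pi\int_Q\varrho\,dA_q$. Therefore

$$\oint_SH\,dA+2\kappa V\ \ge\ 2\pi\int f\left(\sqrt{1-\kappa\varrho^2},\,p\right)d\ell=M_\kappa+2\kappa V_\kappa .\tag{19}$$

For the last step, note that the embedding of $\gamma$ in $\mathbb M_\kappa$ inherits the symmetries, by uniqueness, and that for it all the above inequalities are equalities. Combining (19) with (13), we obtain

$$E\ \le\ \frac{\kappa V}{4\pi}+\frac1{8\pi}\int_0^\kappa V_s\,ds\ \le\ 0,\tag{20}$$

where $V$ is the actual volume of the inhomogeneous region.

Suppose that equality holds in (19). Then $K_q=\kappa$ and $B(t,t)=0$ on $Q$, and $\lambda^2+\kappa\varrho^2=1$ on $S$. The last function is at least $1$ everywhere, and its derivative along $n$ is $2\lambda B(n,n)\ge0$. The integral curves of $n$ leave $Q$ through $S$, so $B(n,n)=0$ on $Q$. Hence $B=0$, and $\Omega$ has constant curvature $\kappa$.

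*For these symmetric regions the RW formula (14) is an upper bound for the energy, attained exactly when the region is isometric to a region of $\mathbb M_\kappa$.*

Finally we drop all symmetry, assuming only $K>0$ and non-positive sectional curvature. We adapt to a curved target an argument that Miao and Wang [20] gave for maps into Euclidean space.

Let $\Omega_0$ be the Euclidean body given by (W), with outward normal $\nu_0$. By Hamilton's theorem [21], the Dirichlet problem for harmonic maps into a compact, non-positively curved manifold with convex boundary has a smooth solution in each relative homotopy class. The boundary isometry thus extends to a harmonic map $\Phi:\Omega_0\to\Omega$. Write $d\Phi(\nu_0)=N\nu+Z$, with $Z$ tangent to $S$.

The function $N$ is positive. Indeed, the signed distance $\sigma$ to $S$, negative inside, is convex near $S$. Hence $\sigma\circ\Phi\le0$ vanishes on $\partial\Omega_0$ and has Laplacian at least $H>0$ there. Hopf's lemma gives $N=\partial_{\nu_0}(\sigma\circ\Phi)>0$.

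Let $e_1,e_2$ be an orthonormal frame on the boundary. Differentiating $d\Phi(\nu_0)$ tangentially, and using the harmonic map equation, we find respectively

$$\sum_\alpha\langle\nabla d\Phi(e_\alpha,\nu_0),e_\alpha\rangle=\operatorname{div}Z+NH-H_0,\qquad \nabla d\Phi(\nu_0,\nu_0)=H\nu-H_0(N\nu+Z).$$

Consequently

$$\tfrac12\partial_{\nu_0}|d\Phi|^2=\operatorname{div}Z+2NH-H_0\left(1+N^2+|Z|^2\right).$$

The domain is flat and the target is non-positively curved, so the Bochner formula gives $\frac12\Delta|d\Phi|^2\ge|\nabla d\Phi|^2$. Integrating over $\Omega_0$, we arrive at

$$2\oint_SN(H_0-H)\,dA\ \le\ -\int_{\Omega_0}|\nabla d\Phi|^2dV-\oint_SH_0\left[(N-1)^2+|Z|^2\right]dA .\tag{21}$$

If the right side vanishes, $d\Phi$ is parallel and is an isometry at the boundary, hence everywhere. Since $\Phi$ has degree one, $\Omega$ is then flat.

*Unless the region is flat, its energy weighted with the positive boundary lapse $N$ is strictly negative.* In particular, the integrand of (2) can be non-negative everywhere on $S$ only if $\Omega$ is flat.

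## 4. Conclusion

We have extended the regularized teleparallel energy of Ref. [1] from symmetry spheres to all admissible surfaces. Both energies calculated there turn out to be extremal values. They are the minima at fixed volume and, for strictly convex regions of a closed RW universe, the maxima at fixed area. The relation between the sign of the RW energy and the curvature of space is independent of the shape of the region, by the exact formula (14).

This relation also persists in inhomogeneous universes, through the lower bound (18) in the closed case and the sharp upper bound (20) in the open case. The latter was proved under axial and reflection symmetry. Without symmetry we have established only the weighted inequality (21), and whether (20) holds in that generality remains open.
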